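# An elementary proof that Deninger's arithmetic dynamical systems are connected

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deninger attached a foliated dynamical system $X_0$ to every integral normal scheme that is flat and of finite type over $\mathbb Z$. He proved that $X_0$ is connected and that its zeroth leafwise cohomology is $\mathbb R$. His proof uses de Jong's alterations, the Auslander–Buchsbaum theorem and the topology of two adelic quotients. We prove both statements by one short argument that uses only linear algebra and an arithmetic progression. In an independent last section we shorten the classification of periodic orbits and remove the conjectural hypothesis from Deninger's description of their closure.

## 1. Introduction

### Previous results

The construction and the theorem are due to Deninger [1], building on work of Kucharczyk and Scholze [4]. Our references follow the numbering of the latest arXiv version of [1]. I know of no other proof; the later accounts [2, 3] of the construction refer to [1]. The proof there has three stages.

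1. **The generic fibre is dense** [1, Proposition 9.1, Theorem 9.2]. A character must be made small on finitely many elements of a prime ideal. To do this, one passes to a regular alteration and factors the elements into primes in a regular local ring.
2. **The generic fibre is connected** [1, Lemma 9.4, Theorem 9.6]. It is mapped to an adelic quotient. One proves that the map is open, that its fibres are connected and that the quotient is indiscrete. With stage 1 this gives connectedness [1, Corollary 9.7].
3. **The zeroth leafwise cohomology is $\mathbb R$** [1, Theorem 10.2]. This also needs the irreducibility of a second adelic quotient [1, Proposition 10.3].

### What is new

We write down a path-connected subset $L_t$ of a leaf, moving with the flow, and show:

> Every nonempty open set meets $L_t$ for all sufficiently large $t$.

Connectedness and the statement on cohomology both follow at once. Alterations and unique factorization are replaced by the fact that a product of non-units is a non-unit. No adelic space or open mapping argument appears, and no cases are distinguished by residue characteristic. The proof uses only the definitions of [1]. It needs no Noetherian hypothesis, and it shows in addition that $X_0$ has a dense path component.

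Some ideas are borrowed. Avoiding a countable set on a complex line (Lemma 1) is taken from [1, Lemma 9.4]. Lemma 2 is the degeneration along a one-parameter subgroup familiar from toric geometry, and its convexity step is Gordan's alternative. Arithmetic progressions also underlie [1, Proposition 10.3].

## 2. Definitions and statement

Let $\mathfrak X_0$ be an integral normal scheme with countable function field $K_0$. Let $K$ be an algebraic closure of $K_0$, put $G=\operatorname{Aut}(K/K_0)$, and let $\mathfrak X$ be the normalization of $\mathfrak X_0$ in $K$. Write $\mu$ for the roots of unity of $K$, and $\mu_m$ for those of order dividing $m$. A *character* is a homomorphism to $\mathbb C^\times$.

**Points.** Let $\dot{\mathfrak X}$ be the set of pairs $P=(x,\psi)$, where $x\in\mathfrak X$ and $\psi$ is a character of $\kappa(x)^\times$. Put $P^n=(x,\psi^n)$. For $r\in\mathcal O_{\mathfrak X,x}$ put $P(r)=\psi(r(x))$, with $\psi(0)=0$. The points over the generic point $\eta$ are the characters of $K^\times$.

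A *chart* is the preimage $\operatorname{Spec}R\subset\mathfrak X$ of a nonempty open affine subscheme of $\mathfrak X_0$. It contains $\eta$, and $\mu\subset R^\times$. The points over a chart carry the topology of pointwise convergence on $R$. A subset of $\dot{\mathfrak X}$ is open if its part over each chart is open.

**Admissible classes.** Let $\mathcal N$ be the monoid generated by a set of primes that contains all positive residue characteristics of $\mathfrak X_0$. Let $Q\subset\mathbb Q^{>0}$ be the group it generates. A class $\mathcal E$ of characters is *admissible* if:

- it is invariant under field automorphisms;
- $\psi\in\mathcal E\iff\psi^n\in\mathcal E$ for $n\in\mathcal N$;
- **(Tors)** for $\psi\in\mathcal E$, the torsion subgroup of $\ker\psi$ is finite, with order in $\mathcal N$.

An example is the class $\mathcal E_f$ of characters whose kernel is finite with order in $\mathcal N$.

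**The systems.** Fix an admissible class $\mathcal E$. Let $M\subset\dot{\mathfrak X}$ be the subspace where $\psi\in\mathcal E$. Let $\check M$ be the topological colimit of $M$ under the maps $P\mapsto P^n$, $n\in\mathcal N$. The group $Q$ acts on $\check M$, and Deninger's systems are the quotient spaces
$$X=\check M\times_Q\mathbb R^{>0},\qquad X_0=(\check M/G)\times_Q\mathbb R^{>0}.$$
The flow is multiplication on the second factor. Using only points over $\eta$ gives $M_\eta\subset M$ and the generic fibres $X_\eta$ and $X_{0\eta_0}$.

Let $Y$ be one of $X$, $X_0$, $X_\eta$, $X_{0\eta_0}$. Put $M_Y=M$ in the first two cases and $M_Y=M_\eta$ in the last two. By construction there is a continuous surjection
$$M_Y\times\mathbb R^{>0}\to Y,\quad (P,u)\mapsto[P,u],\qquad\text{with}\quad [P,t]=[P^n,t/n]\quad(n\in\mathcal N).\tag{1}$$

The group $H^0_{\mathcal F}(Y)$ consists of the continuous functions $f:Y\to\mathbb R$ that are locally constant along the leaves [1, Definition 10.1]. For such an $f$ and each fixed $t$, the function $P\mapsto f([P,t])$ is locally constant on $M_Y$.

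**Main Theorem.** *Assume that $\operatorname{char}K_0=0$, that $\mathcal N$ contains all but finitely many primes, and that $\mathcal E\supset\mathcal E_f$. Then each of the spaces $Y=X,\ X_0,\ X_\eta,\ X_{0\eta_0}$ has a dense path-connected subset, and so is connected. Moreover $H^0_{\mathcal F}(Y)=\mathbb R$.*

If $\mathfrak X_0$ is flat and of finite type over $\mathbb Z$, then $K_0$ is countable of characteristic zero and the image of $\mathfrak X_0$ in $\operatorname{Spec}\mathbb Z$ is open. The hypotheses on $K_0$ and $\mathcal N$ are then automatic. So the theorem contains [1, Corollary 9.7 and Theorem 10.2] for every $\mathcal N$ and $\mathcal E$ allowed there.

## 3. Proof of the Main Theorem

We use freely that a homomorphism from a subgroup of an abelian group to a divisible group extends to the whole group.

Let $d$ be the product of the primes not in $\mathcal N$. Then $\mathcal N$ consists of the positive integers prime to $d$, and $d$ is invertible in every residue field of $\mathfrak X$.

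### A path-connected family of characters

Fix an isomorphism $\iota:\mu\to\mu(\mathbb C)$ and extend it to a homomorphism $\chi_0:K^\times\to\mu(\mathbb C)$. Give the complex vector space $V=\operatorname{Hom}(K^\times,\mathbb C)$ the topology of pointwise convergence. Its elements vanish on $\mu$. Put
$$D=\{\ell\in V:\ \ell(r)\notin2\pi i\mathbb Q\ \text{ for all }r\in K^\times\setminus\mu\},\qquad A=\{\chi_0e^{\ell}:\ \ell\in D\}.$$

Every character in $A$ is injective. Indeed, $\chi_0(r)e^{\ell(r)}=1$ forces $\ell(r)\in2\pi i\mathbb Q$, so $r\in\mu$, and then $\iota(r)=1$. Hence $\chi^n$ has kernel $\mu_n$ and lies in $M_\eta$ for all $\chi\in A$ and $n\in\mathcal N$.

**Lemma 1.** *The set $D$ is dense in $V$ and path-connected. Hence $A$ is path-connected.*

*Proof.* The countable $\mathbb Q$-vector space $K^\times/\mu$ embeds in $\mathbb R$, so $D\neq\emptyset$. Let $\ell_0\in D$ and $\ell_1\in V$, and put $\ell_z=(1-z)\ell_0+z\ell_1$ for $z\in\mathbb C$.

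For $r\notin\mu$ and $c\in2\pi i\mathbb Q$, the equation $\ell_z(r)=c$ is affine in $z$ and fails at $z=0$. It therefore has at most one solution. Thus $\ell_z\in D$ for all $z$ outside a countable set.

The complement of a countable set in $\mathbb C$ is dense. It is also path-connected, because two points are joined by uncountably many circular arcs that meet only at their ends. So $\ell_1$ lies in the closure of $D$, and if $\ell_1\in D$ it is joined to $\ell_0$ inside $D$. Finally, $A$ is a continuous image of $D$. ∎

### Approximating zeros

The next lemma replaces the use of alterations.

**Lemma 2.** *Let $P=(x,\psi)\in\dot{\mathfrak X}$ and $\varepsilon>0$. Let $T\subset\mathcal O_{\mathfrak X,x}\setminus\{0\}$ be finite, and let $\Gamma\subset K^\times$ be the group it generates. There is a character $\theta$ of $\Gamma$ such that $\theta=P$ on $U=\Gamma\cap\mathcal O_{\mathfrak X,x}^\times$ and $|\theta-P|<\varepsilon$ on $T$.*

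*Proof.* Extend $P|_U$ to a character $\theta_0$ of $\Gamma$. Let $r_1,\dots,r_k$ be the non-units in $T$, so that $P(r_i)=0$. If there are none, take $\theta=\theta_0$.

Let $v_i$ be the image of $r_i$ in the finite-dimensional space $(\Gamma/U)\otimes\mathbb R$. Suppose that $0$ lies in the convex hull of the $v_i$. Then $\sum_{i\in I}c_iv_i=0$ with $I\ne\emptyset$ and all $c_i>0$. This is a linear system with rational coefficients, so its rational solutions are dense in its real solutions. We may therefore take the $c_i$ to be positive integers. Then a positive power of $\prod_{i\in I}r_i^{c_i}$ is a unit. This is absurd, since the product lies in the maximal ideal.

So a hyperplane strictly separates $0$ from the convex hull. This gives a homomorphism $\lambda:\Gamma\to\mathbb R$ with $\lambda|_U=0$ and $\lambda(r_i)>0$ for all $i$. Take $\theta=\theta_0e^{-s\lambda}$ with $s$ large. ∎

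### An arithmetic progression

**Lemma 3.** *Let $P=(x,\psi)\in M$ and let $\Omega$ be a neighbourhood of $P$ in $\dot{\mathfrak X}$. There are integers $a,m\ge1$ such that every positive integer $n\equiv a\pmod m$ lies in $\mathcal N$ and satisfies $\chi^n\in\Omega$ for some $\chi\in A$.*

*Proof.* Choose a chart $\operatorname{Spec}R$ containing $x$. There are a finite set $T\subset R\setminus\{0\}$ and an $\varepsilon>0$ such that $\Omega$ contains every character $\rho$ of $K^\times$ with $|\rho-P|<\varepsilon$ on $T$. Enlarge $T$ so that it contains $\mu_d$, and take $\Gamma$ and $\theta$ from Lemma 2.

The torsion subgroup of $\Gamma$ is $\mu_m$ for some multiple $m$ of $d$. On $\mu_m$ we have $\theta=P=\iota^a$ for some $a\geq 1$. Reduction at $x$ is injective on $\mu_d$, so (Tors) shows that $P$ is injective on $\mu_d$. Thus $a$ is prime to $d$, and every positive $n\equiv a\pmod m$ lies in $\mathcal N$.

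For such an $n$, the character $\theta\chi_0^{-n}$ factors through the free abelian group $\Gamma/\mu_m$. Taking logarithms on a basis, write it as $e^{n\ell}$ with $\ell\in\operatorname{Hom}(\Gamma,\mathbb C)$. Extend $\ell$ to an element of $V$. Then $(\chi_0e^\ell)^n=\theta$ on $\Gamma$, so
$$|(\chi_0e^\ell)^n-P|<\varepsilon\quad\text{on }T.$$
This is an open condition on $\ell\in V$. By Lemma 1 it also holds for some $\ell\in D$. ∎

### Conclusion

Put $L_t=\{[\chi,t]:\chi\in A\}\subset Y$. We show that **every nonempty open set $W\subset Y$ meets $L_t$ for all large $t$.**

By (1), the preimage of $W$ contains a set $(\Omega\cap M_Y)\times(u_1,u_2)$, where $\Omega$ is a neighbourhood in $\dot{\mathfrak X}$ of a point of $M_Y$ and $0<u_1<u_2<\infty$. Take $a$ and $m$ from Lemma 3. For large $t$ the interval $(t/u_2,\,t/u_1)$ is longer than $m$, so it contains a positive integer $n\equiv a\pmod m$. Choose $\chi\in A$ with $\chi^n\in\Omega$. Then
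$$[\chi,t]=[\chi^n,t/n]\in W,$$
as required.

In particular $\bigcup_tL_t$ is dense in $Y$. It is path-connected, being a continuous image of $A\times\mathbb R^{>0}$. Hence $Y$ is connected.

Now let $f\in H^0_{\mathcal F}(Y)$. Since $A$ is connected, $f$ is constant on each $L_t$. If $f$ were not constant on $Y$, then for some $c$ both open sets $\{f<c\}$ and $\{f>c\}$ would be nonempty. For large $t$ a single $L_t$ would meet both, a contradiction. This proves the Main Theorem. ∎

### Remarks

The auxiliary statements of [1, §9] follow from the same lemmas.

**(a)** Extending $\theta$ in Lemma 2 to $K^\times$ shows that the generic fibre of $\dot{\mathfrak X}$ is dense, in any characteristic. This gives [1, Theorem 9.3]. Lemma 3 uses $P\in M$ only to know that $P$ is injective on $\mu_d$, so it gives [1, Theorem 9.2] for flat schemes.

**(b)** Deninger calls a space *almost path-connected* if any two nonempty open sets are joined by a path. In the finite type case he divides $X_{0\eta_0}$ into $[K_0\cap\mathbb Q(\mu):\mathbb Q]$ such pieces [1, Theorem 9.6]. The Main Theorem shows that all four spaces $Y$ are themselves almost path-connected.

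His pieces are recovered as follows. If $\rho\in M_\eta$ has $\ker\rho\cap\mu=\mu_n$, then $\rho=\rho_1^n$ for a unique $\rho_1\in M_\eta$, and $\rho_1$ is injective on $\mu$. Hence, as $\iota$ varies, the sets $Z_\iota=\{[\rho,u]:\rho|_\mu=\iota\}$ partition $X_\eta$. The group $G$ permutes them with $[K_0\cap\mathbb Q(\mu):\mathbb Q]$ orbits. When $P|_\mu=\iota$ we can take $n=1$ in Lemma 3, so the path-connected set $\bigcup_tL_t\subset Z_\iota$ is dense in $Z_\iota$. The images of the $Z_\iota$ in $X_{0\eta_0}$ are the pieces.

## 4. Two complements on periodic orbits

This section is independent of §3, and $K_0$ may have any characteristic. We use the following standard facts [5, Ch. V, §2]. If $x\in\mathfrak X$ lies over $x_0\in\mathfrak X_0$, then $\kappa=\kappa(x)$ is an algebraic closure of $\kappa_0=\kappa(x_0)$. The stabilizer of $x$ in $G$ surjects onto $\operatorname{Aut}(\kappa/\kappa_0)$.

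### Their periods

Deninger's classification of periodic orbits [1, Theorems 5.2 and 6.1] assumes one more condition on $\psi\in\mathcal E$:

**(Image)** If $\operatorname{char}\kappa>0$ and $\psi(\kappa^\times)$ is torsion, then $\kappa^\times$ is torsion.

The proof below follows his outline but avoids the group ring computation of [1, Lemma 5.3]. It uses no topology, so it also applies to uncountable $K_0$ and to the other coefficient fields allowed in [1].

**Proposition 4** (Deninger). *Let $\mathcal E$ be admissible and satisfy (Image), and let $P=(x,\psi)\in M$. If $\kappa_0$ is finite with $N$ elements, the stabilizer of $[P,u]\in X_0$ in $\mathbb R^{>0}$ is $N^{\mathbb Z}$. Otherwise it is trivial.*

*Proof.* By the definition of $X_0$, the stabilizer consists of the fractions $n/n'$, with $n,n'\in\mathcal N$ coprime, for which some $\sigma\in\operatorname{Aut}(\kappa/\kappa_0)$ satisfies
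$$\psi(y)^n=\psi(\sigma y)^{n'}\qquad(y\in\kappa^\times).\tag{2}$$
If $|\kappa_0|=N$, the Frobenius automorphism shows that $N$ lies in the stabilizer.

Conversely, suppose that (2) holds with $n>n'$. The endomorphism $\zeta\mapsto\zeta^n\sigma(\zeta)^{-n'}$ of $\mu(\kappa)$ has divisible image. By (Tors) the image is finite, hence trivial. So $\zeta^n=\sigma(\zeta)^{n'}$ on $\mu(\kappa)$. Comparing kernels gives $\mu_n(\kappa)=\mu_{n'}(\kappa)$, and by coprimality both groups are trivial. Thus $\operatorname{char}\kappa=p>0$, $n$ is a power of $p$, and $n'=1$.

Each $y\in\kappa^\times$ is fixed by some $\sigma^j$ with $j\geq1$, and iterating (2) gives $\psi(y)^{n^j}=\psi(y)$. So $\psi$ has torsion image, and $\kappa^\times=\mu(\kappa)$ by (Image). Hence $\sigma(y)=y^n$ on all of $\kappa$. Its fixed field $\mathbb F_n$ contains $\kappa_0$. So $\kappa_0$ is finite and $n$ is a power of $|\kappa_0|$. ∎

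### Their closure

The next statement is [1, Theorem 8.2]. For arithmetic curves it is proved there using a theorem of Perucca. In dimension at least two, and for curves over finite fields, it is conditional there on a conjecture about multiplicative orders of reductions [1, Claim 8.1]. We bypass both inputs by the averaging argument behind Weyl's equidistribution criterion.

**Theorem 5.** *Let $\mathfrak X_0$ be integral, normal and of finite type over $\mathbb Z$. Let $\dot{\mathfrak X}_{\rm per}$ be the set of $(x,\psi)$ such that $\kappa(x)\cong\overline{\mathbb F}_p$ for some $p$ and $\ker\psi$ is finite. Its closure in $\dot{\mathfrak X}$ is the unitary locus $\{(x,\psi):|\psi|=1\}$.*

*Proof.* The unitary locus contains $\dot{\mathfrak X}_{\rm per}$. It is closed, because over a chart $\operatorname{Spec}R$ it is defined by $|P(r)|\in\{0,1\}$ for all $r\in R$.

Let $P=(x,\psi)$ be unitary, where $x$ is the prime $\mathfrak p$ of a chart $\operatorname{Spec}R$. The domain $B=R/\mathfrak p$ is integral over a finitely generated $\mathbb Z$-algebra. Hence its maximal ideals have intersection zero, and its residue fields at maximal ideals are algebraic over finite fields [5, Ch. V, §3]. As residue fields of $\mathfrak X$, they are also algebraically closed.

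All points over $\operatorname{Spec}B$ factor through $B$ as functions on $R$. So it suffices to approximate $\psi$ on a finite set $T\subset B\setminus\{0\}$, within a given $\varepsilon>0$, by a point of $\dot{\mathfrak X}_{\rm per}$ over $\operatorname{Spec}B$.

Let $\Gamma\subset\kappa(x)^\times$ be the group generated by $T$. In the compact group $\widehat\Gamma=\operatorname{Hom}(\Gamma,S^1)$ consider the nonempty open set
$$\Omega=\{\theta:\ |\theta-\psi|<\varepsilon\text{ on }T\}.$$
Choose a continuous real function on $\widehat\Gamma$ that equals $-1$ outside $\Omega$ and has Haar mean $1$. By Stone–Weierstrass it is uniformly within $1/2$ of a real-valued trigonometric polynomial
$$h(\theta)=c+\sum_{\gamma\in F}c_\gamma\,\theta(\gamma),\qquad F\subset\Gamma\setminus\{1\}\text{ finite}.$$
Then $h<0$ outside $\Omega$, and the mean $c$ of $h$ is positive.

Write each $\gamma\in F$ as $b_\gamma/b'_\gamma$, where $b_\gamma$ and $b'_\gamma$ are products of elements of $T$. Choose a maximal ideal $\mathfrak m$ of $B$ that does not contain the nonzero element
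$$\prod_{r\in T}r\cdot\prod_{\gamma\in F}(b_\gamma-b'_\gamma).$$
Reduction modulo $\mathfrak m$ maps $\Gamma$ onto a finite cyclic subgroup $\overline\Gamma$ of $(B/\mathfrak m)^\times\cong\overline{\mathbb F}_p^\times$. It sends no element of $F$ to $1$. By orthogonality, the mean of $h$ over the characters of $\overline\Gamma$ is again $c>0$. So one of these characters lies in $\Omega$.

That character is the restriction of $j^a$, for an injective character $j$ of $(B/\mathfrak m)^\times$ and some integer $a\ge1$. The kernel of $j^a$ is finite, so $(\mathfrak m,j^a)$ is the required point. ∎

The unitary locus is $G$-invariant, and $\psi^n$ is unitary exactly when $\psi$ is. So the same description of the closure holds after passing to the colimit and to the quotient by $G$, which is the form stated in [1]. In particular, let $\mathcal N$ consist of all positive integers, and let $\mathcal E\supset\mathcal E_f$ be admissible and satisfy (Image). Then, in every dimension, the closure of the union of the periodic orbits of $X_0$ is $\{[P,u]:P\in M\text{ unitary},\ u>0\}$.

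## References

1. C. Deninger, *Dynamical systems for arithmetic schemes*, Indag. Math., doi:10.1016/j.indag.2024.05.007; arXiv:1807.06400.
2. C. Deninger, *Primes, knots and periodic orbits*, arXiv:2301.11643.
3. M. Morishita, *On a relation between Deninger's foliated dynamical systems and Connes–Consani's adelic spaces*, arXiv:2508.15971.
4. R. A. Kucharczyk and P. Scholze, *Topological realisations of absolute Galois groups*, in: Cohomology of Arithmetic Groups, Springer, 2018.
5. N. Bourbaki, *Commutative Algebra*, Chapters 1–7, Springer.
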